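\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}_{\theta,q}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{\bf Interpolation of Fredholm operators\\ via a difference operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Asekritova,
Kruglyak and Masty{\l}o that describes when an operator $A$ between Banach
couples is Fredholm from $(X_0,X_1)_{\theta,q}$ to $(Y_0,Y_1)_{\theta,q}$. The
key observation is that $A$ has the same kernel and cokernel as the operator
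$(v_n)\mapsto(v_n-v_{n-1})$ on a single space of sequences with values in the
kernel of $A$ in $X_0+X_1$. Sufficiency, necessity and the factorization theorem
then follow from the open mapping theorem and estimates of geometric series. The
proof covers all $1\le q\le\infty$ and assumes only that $A$ is surjective on the
endpoint spaces.
\end{abstract}

\section{Introduction}

The Fredholm property does not pass from the endpoints of a Banach couple to its
real interpolation spaces. Even an operator that is invertible at both endpoints
may have non-closed range in between, because its two inverses need not agree.
The same phenomenon lies behind the problem of Lions and Magenes \cite{LM} on
interpolation of closed subspaces. Asekritova, Kruglyak and Masty{\l}o \cite{AKM}
showed that the matter is decided by the growth of the $K$-functional on the
kernel of the operator in the sum of the endpoint spaces. Our purpose is to prove
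their theorem by a much shorter argument.

Operators are linear and bounded. An operator between Banach spaces is
\emph{Fredholm} if its kernel has finite dimension and its range has finite
codimension. We use the standard fact that a range of finite codimension is
closed.

Let $\vec X=(X_0,X_1)$ and $\vec Y=(Y_0,Y_1)$ be Banach couples. We write
$A\colon\vec X\to\vec Y$ if $A\colon X_0+X_1\to Y_0+Y_1$ is linear and maps $X_j$
boundedly into $Y_j$ for $j=0,1$. We call $A$ \emph{surjective on the endpoints}
if $A(X_j)=Y_j$ for $j=0,1$. If $M$ is a closed subspace of $X_0+X_1$, then the
images of $X_0$ and $X_1$ in $(X_0+X_1)/M$, with the quotient norms, form a Banach
couple. The quotient map onto this couple is surjective on the endpoints.

The parameters $0<\theta<1$ and $1\le q\le\infty$ are fixed throughout. For
$x\in X_0+X_1$, $t>0$ and $n\in\Zz$ put
\[
K(t,x)=\inf_{x=x_0+x_1}\big(\|x_0\|_{X_0}+t\|x_1\|_{X_1}\big),
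\qquad |x|_n=2^{-\theta n}K(2^n,x).
\]
Each $|\cdot|_n$ is an equivalent norm on $X_0+X_1$. Since
$K(t,x)\le K(2t,x)\le2K(t,x)$, we have
\begin{equation}\label{near}
|x|_{n\pm1}\le2|x|_n .
\end{equation}
The real interpolation space $X=(X_0,X_1)_{\theta,q}$ is the space of those $x$
with $(|x|_n)_{n\in\Zz}\in\ell^q$, under the corresponding norm (see \cite{BL}).
In the same way $Y$, $Z$, $W$ stand for the $(\theta,q)$-spaces of couples
$\vec Y$, $\vec Z$, $\vec W$.

\section{Statement of the main results}

The problem posed in \cite{AKM} is the following: \emph{if
$A\colon\vec X\to\vec Y$ is Fredholm at both endpoints, for which $\theta$ and $q$
is $A\colon X\to Y$ Fredholm?} As we recall in Section \ref{s:red}, one may assume
that $A$ is surjective on the endpoints.

The definitions below come from \cite{AK,AKM}. Let $N=N(A)$ be the kernel of $A$ in
$X_0+X_1$, and let
\begin{align*}
V^0=V^0(A)&=\{x\in N;\ (|x|_n)_{n\le0}\in\ell^q\},\\
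V^1=V^1(A)&=\{x\in N;\ (|x|_n)_{n\ge0}\in\ell^q\}.
\end{align*}
Thus $V^0\cap V^1=N\cap X$. Fix any linear subspace $\Vt$ with
$N=(V^0+V^1)\oplus\Vt$.

For $\Omega\subset X_0+X_1$, the index $\beta(\Omega)$ is the infimum of the
$\sigma\in[0,1]$ such that, for some constant $C$,
\[
t^{-\sigma}K(t,x)\le Cs^{-\sigma}K(s,x),\qquad x\in\Omega,\quad 0<s\le t .
\]
The index $\alpha(\Omega)$ is the supremum of the $\sigma\in[0,1]$ such that, for
some $C$,
\[
s^{-\sigma}K(s,x)\le Ct^{-\sigma}K(t,x),\qquad x\in\Omega,\quad 0<s\le t .
\]
Restricting to $t\le1$ gives $\beta_0$ and $\alpha_0$. Restricting to $s\ge1$ gives
$\beta_\infty$ and $\alpha_\infty$.

An operator $A$ that is surjective on the endpoints belongs to the class
\begin{itemize}
\item $\Ff^1$ if $\dim N<\infty$, $N\subset X$ and $A(X)=Y$;
\item $\Ff^2$ if $A$ is injective on $X$ and $\dim Y/A(X)=\dim N<\infty$;
\item $\Ff^3$ if $A\colon X\to Y$ is invertible.
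\end{itemize}

\begin{theorem}\label{suff}
Let $A\colon\vec X\to\vec Y$ be surjective on the endpoints.
\begin{itemize}
\item[{\rm a)}] If $\beta_\infty(N)<\theta<\alpha_0(N)$, then $N\subset X$ and
$A(X)=Y$. So $A\in\Ff^1$ if also $\dim N<\infty$.
\item[{\rm b)}] If $\dim N<\infty$ and $\beta_0(N)<\theta<\alpha_\infty(N)$, then
$A\in\Ff^2$.
\item[{\rm c)}] If $N=U^0+U^1$ for linear subspaces with
$\beta(U^1)<\theta<\alpha(U^0)$, then $A\in\Ff^3$. In particular, one may take
$U^j=V^j$ when these spaces satisfy the hypotheses.
\end{itemize}
\end{theorem}

\begin{theorem}\label{nec}
Let $A\colon\vec X\to\vec Y$ be surjective on the endpoints.
\begin{itemize}
\item[{\rm a)}] If $N\subset X$ and $A(X)=Y$, in particular if $A\in\Ff^1$, then
$\beta_\infty(N)<\theta<\alpha_0(N)$.
\item[{\rm b)}] If $A\in\Ff^2$, then $\beta_0(N)<\theta<\alpha_\infty(N)$.
\item[{\rm c)}] If $A\in\Ff^3$, then $N=V^0+V^1$ and
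$\beta(V^1)<\theta<\alpha(V^0)$.
\end{itemize}
\end{theorem}

Suppose now that $V^0\cap V^1$ and $\Vt$ are finite dimensional. Let
$A_1\colon\vec X\to\vec Z$ be the quotient map by $V^0\cap V^1$, and let
$A_2\colon\vec Z\to\vec W$ be the quotient map by $A_1(\Vt)$. The kernel of
$A_2A_1$ lies in $N$, so
\[
A=A_3A_2A_1
\]
for a unique $A_3\colon\vec W\to\vec Y$. All three factors are surjective on the
endpoints.

\begin{theorem}\label{fact}
Let $A\colon\vec X\to\vec Y$ be surjective on the endpoints. Then $A\colon X\to Y$
is Fredholm if and only if $V^0\cap V^1$ and $\Vt$ are finite dimensional and
$A_i\in\Ff^i$ for $i=1,2,3$.
\end{theorem}

\begin{corollary}\label{crit}
Let $A\colon\vec X\to\vec Y$ be surjective on the endpoints. Then $A\colon X\to Y$
is Fredholm if and only if $V^0\cap V^1$ and $\Vt$ are finite dimensional and
\begin{align*}
\beta_\infty(V^0\cap V^1)&<\theta<\alpha_0(V^0\cap V^1),\\
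\beta_0(A_1(\Vt))&<\theta<\alpha_\infty(A_1(\Vt)),\\
\beta(A_2A_1(V^1))&<\theta<\alpha(A_2A_1(V^0)),
\end{align*}
the indices being taken in $\vec X$, $\vec Z$ and $\vec W$, respectively.
\end{corollary}

These statements contain Theorems 1 and 2, the factorization theorem and
Corollary 1 of \cite{AKM}; we refer throughout to the arXiv version. There $A$ is
also assumed to be Fredholm at the endpoints, and even invertible at the endpoints
in Theorem \ref{nec} and Corollary \ref{crit}. Theorem \ref{fact} and Corollary
\ref{crit} are stated there for $q<\infty$. (The class $\Ff^3$ of \cite{AKM} also
requires the Fredholm property at the endpoints. The factor $A_3$ inherits it from
$A$, since its kernel in $W_j$ is $A_2A_1(N\cap X_j)$.)

Let us describe the earlier work on which we draw. Ivanov and Kalton \cite{IK},
completing results of L\"ofstr\"om, treated subspaces of codimension one by means
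of the shift on a scalar weighted $\ell^q$ space. Asekritova and Kruglyak
\cite{AK} characterized invertibility. For further results on subspaces see
\cite{ACK} and, in infinite codimension, \cite{Au}. The necessity proofs in
\cite{AK,AKM} attach one scalar weighted space to each vector of $N$, and then have
to make the estimates uniform in that vector. The proof in \cite{AKM} uses the
$J$-method, the main theorem of \cite{AK}, the stability theorem of Kruglyak and
Milman \cite{KM}, compactness arguments and an induction on $\dim N$.

We need none of these. We replace the family of scalar spaces by one space of
$N$-valued sequences, and a snake lemma argument (Proposition \ref{snake})
transfers the whole problem to that space. Uniformity is then automatic. We have
not found this reduction in the literature. The methods applied after it are
classical. The link between Fredholm properties of differential or difference
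operators and exponential dichotomies goes back to Perron and Palmer; see
\cite{Co,Pa,LT}, and \cite{BDV} for sequences of norms. The solution formulas and
the angle estimate in Section \ref{s:suff} are standard in that theory, and the
exponential weight in Lemma \ref{weight} is in the spirit of Combes and Thomas
\cite{CT}. We prove everything we use from these sources.

\section{Some basic general results}

\subsection{Passing to a surjective operator}\label{s:red}

This step is taken from \cite{ACK} and \cite[Lemma 1]{AKM}. Suppose that
$Y_j=A(X_j)\oplus M_j$ with $M_j$ closed, as is the case when $A$ is Fredholm at
the endpoints. The operator $\widetilde A(x,m_0,m_1)=Ax+m_0+m_1$ on the couple
\[
\big(X_0\times M_0\times\{0\},\ X_1\times\{0\}\times M_1\big)
\]
is surjective on the endpoints. With the sum norms, the $K$-functional of
$(x,m_0,m_1)$ is $K(t,x)+\|m_0\|_{Y_0}+t\|m_1\|_{Y_1}$. So the $(\theta,q)$-space
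of this couple is $X\times\{0\}\times\{0\}$, and on it $\widetilde A$ acts as $A$.
Corollary \ref{crit} for $\widetilde A$ therefore answers the problem stated in
Section 2.

In the rest of Sections 3--6, $A$ is surjective on the endpoints.

\subsection{Passing to a difference operator}

Let $S(\vec X)$ be the Banach space of sequences $u=(u_n)_{n\in\Zz}$ in $X_0+X_1$
with
\[
\|u\|=\big\|(|u_n|_n)_{n\in\Zz}\big\|_{\ell^q}<\infty .
\]
We identify $X$ with the constant sequences in $S(\vec X)$, and we denote by $E$
the closed subspace of sequences with values in $N$. By \eqref{near}, the operator
\[
(Du)_n=u_n-u_{n-1}
\]
is bounded on $S(\vec X)$. Its kernel is $X$, and $D(E)\subset E$. The operator $A$
acts termwise from $S(\vec X)$ to $S(\vec Y)$. It has kernel $E$, and $AD=DA$.

We shall repeatedly use Young's inequality in the following form. If
$f\in S(\vec X)$, $0<r<1$ and $u$ is a sequence in $X_0+X_1$, then
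\begin{equation}\label{young}
|u_n|_n\le C\sum_{k\in\Zz}r^{|n-k|}|f_k|_k\ \text{ for all }n
\quad\Longrightarrow\quad u\in S(\vec X).
\end{equation}

\begin{lemma}\label{onto}
The operators $A\colon S(\vec X)\to S(\vec Y)$ and
$D\colon S(\vec X)\to S(\vec X)$ are onto.
\end{lemma}

\begin{proof}
Let $y\in Y_0+Y_1$ and $n\in\Zz$. Split $y$ almost optimally for $K(2^n,\cdot)$ and
lift the two parts by the open mapping theorem. This gives $x$ with $Ax=y$ and
$|x|_n\le C|y|_n$, where $C$ depends only on $A$. Hence $A$ is onto.

Given $f\in S(\vec X)$, write $f_k=a_k+b_k$ with
$\|a_k\|_{X_0}+2^k\|b_k\|_{X_1}\le2K(2^k,f_k)$, and put
\[
u_n=\sum_{k\le n}a_k-\sum_{k>n}b_k .
\]
The two series converge absolutely in $X_0$ and $X_1$, respectively, and
\[
|u_n|_n\le2\sum_{k\le n}2^{-\theta(n-k)}|f_k|_k
+2\sum_{k>n}2^{-(1-\theta)(k-n)}|f_k|_k .
\]
So $u\in S(\vec X)$ by \eqref{young}, and $Du=f$.
\end{proof}

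\begin{proposition}\label{snake}
The operators $A\colon X\to Y$ and $D\colon E\to E$ have the same kernel. The
vector spaces $Y/A(X)$ and $E/D(E)$ are isomorphic, and $A(X)$ is closed in $Y$ if
and only if $D(E)$ is closed in $E$.
\end{proposition}

\begin{proof}
Both kernels equal $X\cap E$. Consider the Banach space
\[
H=\{u\in S(\vec X);\ ADu=0\}.
\]
Since $AD=DA$, it is both the preimage of $Y$ under $A$ and the preimage of $E$
under $D$. By Lemma \ref{onto}, the maps $A\colon H\to Y$ and $D\colon H\to E$ are
onto. Their kernels are $E$ and $X$. So $X+E$ is the preimage of $A(X)$ under the
first map and of $D(E)$ under the second, and
\[
Y/A(X)\cong H/(X+E)\cong E/D(E).
\]
Both maps are open. Hence each of the two ranges is closed exactly when $X+E$ is
closed in $H$.
\end{proof}

\subsection{The cokernel and the space $\Vt$}

For $x\in N$, let $\delta x\in E$ be the sequence with $x$ at place $0$ and zeros
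elsewhere. We write $\one_I$ for the indicator of a set $I\subset\Zz$. For
$q<\infty$, the dimension formula below is also in \cite[Section 3.2]{AKM}.

\begin{lemma}\label{coker}
\begin{itemize}
\item[{\rm(i)}] For $x\in N$, we have $\delta x\in D(E)$ if and only if
$x\in V^0+V^1$. Consequently $\dim\Vt\le\dim Y/A(X)$.
\item[{\rm(ii)}] Suppose that $A(X)$ is closed and $\dim\Vt<\infty$; by {\rm(i)},
this holds whenever $\dim Y/A(X)<\infty$. Then
\[
E=D(E)\oplus\delta(\Vt)\qquad\text{and}\qquad\dim Y/A(X)=\dim\Vt .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The equation $Dv=\delta x$ says that $v$ equals a constant $-x^0$ for $n<0$ and
a constant $x^1$ for $n\ge0$, with $x=x^0+x^1$. Such a $v$ lies in $E$ exactly when
$x^0\in V^0$ and $x^1\in V^1$. The inequality now follows from Proposition
\ref{snake}.

(ii) By (i) and Proposition \ref{snake}, the space
$F=D(E)+\delta(N)=D(E)\oplus\delta(\Vt)$ is closed, and it suffices to show that it
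is dense. It contains every finitely supported $f\in E$, because the partial sums
of $f-\delta(\sum_kf_k)$ form a finitely supported sequence. This settles the case
$q<\infty$.

Let $q=\infty$ and $f\in E$. Cut $\Zz$ into blocks $I_j$ of $L$ consecutive
integers. By the open mapping theorem, $\one_{I_j}f=Dv^j+\delta z^j$ with
$z^j\in\Vt$ and $\|v^j\|\le C\|f\|$, where $C$ does not depend on $j$ or $L$. Put
\[
\varphi_j(n)=\max\{0,\,1-\dist(n,I_j)/L\},\qquad v=\sum_j\varphi_jv^j .
\]
For each $n$, at most three indices $j$ have $\varphi_j(n)\ne0$ or
$\varphi_j(n-1)\ne0$. So $v\in E$. Since $\varphi_j=1$ on $I_j$, for $n\ne0$ we get
\[
|(Dv)_n-f_n|_n=\Big|\sum_j\big(\varphi_j(n)-\varphi_j(n-1)\big)v^j_{n-1}\Big|_n
\le\frac{6C\|f\|}{L}.
\]
The entry at $0$ can be corrected by an element of $\delta(N)$. Hence
$\dist(f,F)\le6C\|f\|/L$, and we let $L\to\infty$.
\end{proof}

\subsection{The indices as rates of decay}\label{s:decay}

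Let $\Omega\subset N$ and let $J\subset\Zz$ be an interval. We say that $\Omega$
\emph{decays to the right on $J$} if there are $C>0$ and $0<r<1$ such that
\[
|x|_n\le Cr^{n-m}|x|_m,\qquad x\in\Omega,\quad m,n\in J,\quad m\le n .
\]
It \emph{decays to the left on $J$} if instead $|x|_m\le Cr^{n-m}|x|_n$. By
\eqref{near}, adding one point to a half-line $J$ does not affect these properties.

In the definition of the indices it is enough to take $s=2^m$ and $t=2^n$, because
$K(t,x)\le K(2t,x)\le2K(t,x)$. With $r=2^{-|\sigma-\theta|}$, the definitions then
read
\begin{align*}
\beta(\Omega)<\theta&\iff\Omega\text{ decays to the right on }\Zz,\\
\theta<\alpha(\Omega)&\iff\Omega\text{ decays to the left on }\Zz .
\end{align*}
The same holds for $\beta_\infty,\alpha_\infty$ on $\Zz_+=\{n\ge0\}$, and for
$\beta_0,\alpha_0$ on $\Zz_-=\{n\le0\}$.

\section{Factorization Theorem}

\begin{proof}[Proof of Theorem \ref{fact}]
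A product of Fredholm operators is Fredholm, which gives the ``if'' part.
Conversely, let $A\colon X\to Y$ be Fredholm. Its kernel $V^0\cap V^1$ is finite
dimensional, and by Lemma \ref{coker}
\[
d:=\dim Y/A(X)=\dim\Vt<\infty .
\]
We apply Lemma \ref{coker}(ii) to each factor in turn.

Since $A(X)$ is closed, for $x\in X$ we have
\[
\dist_X(x,V^0\cap V^1)\le C\|Ax\|_Y\le C'\|A_1x\|_Z .
\]
So $A_1(X)$ is closed in $Z$. As $N(A_1)=V^0\cap V^1\subset X$, we have
$V^0(A_1)=N(A_1)$, and the lemma gives $A_1(X)=Z$. Thus $A_1\in\Ff^1$.

It follows that $A_3A_2\colon Z\to Y$ is injective with closed range $A(X)$. Hence
it is bounded below, and so is $A_2\colon Z\to W$. The lemma gives
$\dim W/A_2(Z)\le\dim N(A_2)=d$.

Operators between couples increase the $K$-functional by at most a constant
factor, and $A_2A_1(\Vt)=\{0\}$. Therefore
\begin{equation}\label{ker3}
N(A_3)=A_2A_1(V^0)+A_2A_1(V^1),\qquad A_2A_1(V^j)\subset V^j(A_3).
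\end{equation}
Since $A_3(W)\supset A(X)$ has finite codimension in $Y$, the lemma gives
$A_3(W)=Y$.

So $A_3$ induces a map of $W/A_2(Z)$, of dimension at most $d$, onto $Y/A(X)$, of
dimension $d$. This map must be bijective. Hence $\dim W/A_2(Z)=d$, that is,
$A_2\in\Ff^2$. Moreover, the kernel of $A_3$ in $W$ lies in $A_2(Z)$, where $A_3$
is injective. Thus $A_3\in\Ff^3$.
\end{proof}

\section{Proof of Theorem \ref{suff} (sufficiency)}\label{s:suff}

By Proposition \ref{snake}, we have to solve $Dv=f$ for a given $f\in E$. In each
case we write down $v$. The decay hypothesis bounds the $|\cdot|_n$-norm of the
$k$-th term of $v_n$ by $Cr^{|n-k|}|f_k|_k$. So the series converge in the closed
subspace $N$, and $v\in E$ by \eqref{young}.

\subsection{The class $\Ff^1$}

Here $N$ decays to the right on $\Zz_+$ and to the left on $\Zz_-$. In particular
$|x|_n\le Cr^{|n|}|x|_0$ for $x\in N$, so $N\subset X$. The sequence
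\[
v_n=\sum_{0<k\le n}f_k\quad(n\ge0),\qquad v_n=-\sum_{n<k\le0}f_k\quad(n<0)
\]
satisfies $Dv=f$. Hence $D(E)=E$ and $A(X)=Y$.\qed

\subsection{The class $\Ff^2$}

Here $N$ decays to the left on $\Zz_+$ and to the right on $\Zz_-$. In particular
$|x|_0\le Cr^{|n|}|x|_n$ for $x\in N$, so $V^0=V^1=\{0\}$ and $A$ is injective on
$X$. The sequence
\[
v_n=-\sum_{k>n}f_k\quad(n\ge0),\qquad v_n=\sum_{k\le n}f_k\quad(n<0)
\]
satisfies $(Dv)_n=f_n$ for $n\ne0$. Together with Lemma \ref{coker}(i), this gives
$E=D(E)\oplus\delta(N)$. Hence $\dim Y/A(X)=\dim N$.\qed

\subsection{The class $\Ff^3$}

Here $U^0$ decays to the left and $U^1$ to the right on $\Zz$, say with common
constants $C$ and $r$. Fix $L\ge1$ with $Cr^L\le1/2$. If $x=x^0+x^1$ with
$x^j\in U^j$, then by \eqref{near}
\[
|x^0|_n\le\tfrac12|x^0|_{n+L}\le\tfrac12|x|_{n+L}+\tfrac12|x^1|_{n+L}
\le2^{L-1}|x|_n+\tfrac14|x^1|_n .
\]
Since $|x^1|_n\le|x|_n+|x^0|_n$, we obtain the angle estimate
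\begin{equation}\label{angle}
|x^j|_n\le2^{L+1}|x|_n,\qquad j=0,1,\quad n\in\Zz .
\end{equation}
If $x\in N\cap X$, then $|x^0|_n$ and $|x^1|_n$ are bounded by \eqref{angle}. But
$|x^0|_0\le Cr^n|x^0|_n$ and $|x^1|_0\le Cr^n|x^1|_{-n}$ for $n\ge0$, so $x=0$.
Thus $A$ is injective on $X$.

Finally, write $f_k=f_k^0+f_k^1$ with $f_k^j\in U^j$. By \eqref{angle}, the terms
of
\[
v_n=\sum_{k\le n}f_k^1-\sum_{k>n}f_k^0
\]
obey the required bound, and $Dv=f$. Hence $A(X)=Y$.\qed

\section{Proof of Theorem \ref{nec} (necessity)}

\subsection{A preliminary estimate}

All three parts follow from one lemma, which turns a lower bound for $D$ into
exponential decay.

\begin{lemma}\label{weight}
Let $\Gamma\subset\Zz$ and $I=[m,n)\cap\Zz$, where $-\infty\le m<n\le\infty$.
Suppose that, for some $c>0$,
\begin{equation}\label{lower}
\|v\|\le c\,\|\one_\Gamma Dv\|\qquad\text{for all $v\in E$ supported in $I$.}
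\end{equation}
Put $r=2c/(2c+1)$. If $x\in N$, $\one_Ix\in E$ and $k\in I$, then
\[
|x|_k\le(2c+1)\sum_{j\in\Gamma\cap\{m,n\}}r^{|j-k|}|x|_j .
\]
\end{lemma}

\begin{proof}
Take $v_j=r^{|j-k|}\one_I(j)\,x$, so that $v\in E$. For $j\notin\{m,n\}$ we have
$|(Dv)_j|_j\le(r^{-1}-1)|v_j|_j=|v_j|_j/(2c)$. At a finite endpoint $j\in\{m,n\}$
we have $|(Dv)_j|_j\le r^{|j-k|-1}|x|_j$. So \eqref{lower} gives
\[
\|v\|\le\frac12\|v\|+\frac cr\sum_{j\in\Gamma\cap\{m,n\}}r^{|j-k|}|x|_j .
\]
It remains to note that $|x|_k\le\|v\|<\infty$ and $2c/r=2c+1$.
\end{proof}

In each application below, $\Gamma\cap\{m,n\}$ is a single point, and $c$ comes
from the open mapping theorem and is independent of $I$. The conclusions are
translated into indices by Section \ref{s:decay}.

\subsection{The class $\Ff^1$}

By Proposition \ref{snake}, $D(E)=E$. The kernel of $D$ in $E$ consists of all
constant sequences with value in $N$. So $D$ is an isomorphism from
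$\{v\in E;\ v_0=0\}$ onto $E$, and \eqref{lower} holds with $\Gamma=\Zz$ whenever
$0\notin I$. Apply Lemma \ref{weight} to any $x\in N$. The intervals $[m,\infty)$
with $m\ge1$ show that $N$ decays to the right on $\Zz_+$. The intervals
$(-\infty,n)$ with $n\le0$ show that it decays to the left on $\Zz_-$. Hence
$\beta_\infty(N)<\theta<\alpha_0(N)$.\qed

\subsection{The class $\Ff^2$}

By Lemma \ref{coker}, $\dim\Vt=\dim N$. So $\Vt=N$ and $E=D(E)\oplus\delta(N)$. As
$D$ is injective on $E$, the map $(v,z)\mapsto Dv+\delta z$ is an isomorphism from
$E\times N$ onto $E$. Choosing $z=-(Dv)_0$, we get \eqref{lower} with
$\Gamma=\Zz\setminus\{0\}$ for every $I$. Apply Lemma \ref{weight} to any $x\in N$.
The intervals $[0,n)$ with $n$ finite show that $N$ decays to the left on $\Zz_+$.
The intervals $[m,0)$ with $m$ finite show that it decays to the right on $\Zz_-$.
Hence $\beta_0(N)<\theta<\alpha_\infty(N)$.\qed

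\subsection{The class $\Ff^3$}

By Lemma \ref{coker}(i), $N=V^0+V^1$. By Proposition \ref{snake}, $D$ is invertible
on $E$, so \eqref{lower} holds with $\Gamma=\Zz$ for every $I$. Apply Lemma
\ref{weight} to $x\in V^1$ on the intervals $[m,\infty)$, and to $x\in V^0$ on the
intervals $(-\infty,n)$, with $m,n\in\Zz$. It shows that $V^1$ decays to the right
and $V^0$ to the left on $\Zz$. Hence $\beta(V^1)<\theta<\alpha(V^0)$.\qed

\subsection{Proof of Corollary \ref{crit}}

If $A\colon X\to Y$ is Fredholm, then $V^0\cap V^1$ and $\Vt$ are finite
dimensional and $A_i\in\Ff^i$, by Theorem \ref{fact}. Theorem \ref{nec}, applied to
$A_1$, $A_2$ and $A_3$, gives the three conditions. For the last one we use
\eqref{ker3} and the fact that passing to a subset can only decrease $\beta$ and
increase $\alpha$.

Conversely, assume the conditions. Formula \eqref{ker3} holds whenever the factors
are defined. So Theorem \ref{suff}, with $U^j=A_2A_1(V^j)$ in part c), gives
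$A_i\in\Ff^i$ for $i=1,2,3$. Hence $A\colon X\to Y$ is Fredholm.\qed

\section{Concluding remarks and applications}

Let $X_j$ be a closed complemented subspace of $Y_j$ for $j=0,1$, let $A$ be the
inclusion, and form $\widetilde A$ as in Section \ref{s:red}. Since $A$ is
injective, $X$ is a closed subspace of finite codimension in $Y$ exactly when
$\widetilde A$ is Fredholm on the $(\theta,q)$-spaces. Thus Corollary \ref{crit}
recovers the solution in \cite{AKM} of this form of the Lions--Magenes problem,
with $q=\infty$ included.

Proposition \ref{snake} makes no assumption on the codimension. In the same
setting it shows that $X$ is closed in $Y$ if and only if $D$ is bounded below on
the space $E$ associated with $\widetilde A$.

\end{document}
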